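\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf CYCLES OF CONSECUTIVE LENGTHS\\ IN LARGE 3-CONNECTED PLANAR GRAPHS}

\bigskip
{\bf ABSTRACT}
\end{center}

\begin{quote}
We prove that for every $k$, every sufficiently large $3$-connected planar graph has cycles of $k$ consecutive even lengths, and has cycles of $k$ consecutive lengths if it contains a triangle. Gao, Huo and Ma asked whether all sufficiently large color-critical graphs have cycles of $k$ consecutive lengths. Our theorem answers their question for $3$-connected planar graphs.
\end{quote}

\section{Introduction}

All graphs below are finite and simple. A graph is {\em $t$-critical} if it has chromatic number $t$ and all its proper subgraphs are $(t-1)$-colorable. A graph has {\em cycles of $k$ consecutive (even) lengths} if there are $k$ consecutive (even) integers, each of which is the length of one of its cycles. Gao, Huo and Ma~\cite{GHM} asked the following.

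\begin{question}\label{q}
Let $t\ge4$ and $k\ge1$ be integers. Does every sufficiently large $t$-critical graph have cycles of $k$ consecutive lengths?
\end{question}

Here the number of lengths has to grow with the order of the graph, although neither the degrees nor the girth need be large. We prove a result of this kind for $3$-connected planar graphs, with no hypothesis about coloring.

\begin{theorem}\label{main}
For every integer $k\ge1$ there exists an integer $n$ such that every $3$-connected planar graph $G$ on at least $n$ vertices has cycles of $k$ consecutive even lengths. If, in addition, $G$ has a triangle, then it has cycles of $k$ consecutive lengths.
\end{theorem}

Triangle-free planar graphs are $3$-colorable by Gr\"otzsch's theorem~\cite{Gro}. This gives the first of the next two corollaries, and the second is immediate.

\begin{corollary}
The answer to Question~\ref{q} is positive for $3$-connected planar graphs.
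\end{corollary}

\begin{corollary}\label{mod}
For every $k\ge1$, every sufficiently large $3$-connected planar graph has cycles of all even lengths modulo $k$, and hence of all lengths modulo $k$ if $k$ is odd.
\end{corollary}

We do not settle Question~\ref{q} in general, nor for planar graphs with a cutset of size two.

Let us compare these statements with earlier work. Bondy and Vince~\cite{BV} showed that minimum degree three forces two cycles whose lengths differ by one or two. Gao, Li, Ma and Xie~\cite{GLMX} found two consecutive even lengths in every $3$-connected graph on at least six vertices. Longer progressions follow from large minimum or average degree~\cite{Fan,GHLM,Ver}. For minimum degree three and large girth, Thomassen~\cite{Tho} obtained all even lengths modulo $k$, and $k$ consecutive even lengths were recently obtained in~\cite{Girth}. For large $k$ these theorems say nothing about $3$-connected planar graphs, which have average degree less than six and girth at most five. The closest result is that of Lyngsie and Merker~\cite{LM}: for odd $k$, every sufficiently large $3$-connected cubic graph has cycles of all lengths modulo $k$. In the planar case Theorem~\ref{main} removes the restriction on the degrees and replaces residues by actual lengths.

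The position of the $k$ lengths cannot be prescribed. Indeed, for every even $j\ge4$ Merker~\cite{Mer} constructed infinitely many $3$-connected cubic planar graphs with no cycle length between $j$ and $2j+1$. The graphs $K_{2,n}$ and $K_{3,n}$ show that neither $3$-connectivity nor planarity can be dropped from Theorem~\ref{main}. In the second assertion planarity cannot even be replaced by the existence of a long cycle.

\begin{theorem}\label{example}
There are $3$-connected graphs of arbitrarily large circumference that have a triangle, but have no cycle of length $47$ modulo $94$.
\end{theorem}

Here is an outline of the proof of Theorem~\ref{main}. We look for a cycle that can be rerouted independently in many places. This strategy is well established; we borrow it from the necklaces of theta graphs in~\cite{LM} and the adjusters of Liu and Montgomery~\cite{LiuMon}. Our difficulty is that faces and degrees may be large, say as large as $M$, and so a rerouting changes the length by an uncontrolled amount. The standard counting argument for sets with distinct subset sums shows that $O(\log M)$ suitable reroutings can be combined to change the length by exactly two. Around a vertex of degree $M$ or a face of length $M$ there are many more reroutings than that, unless they obstruct each other. If they do, then part of the graph is a long row of pieces separated by small cutsets. We apply the pigeonhole principle to the pieces, as is done for such rows in~\cite{KNTW,OOT}.

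Section~\ref{sec:switch} shows how reroutings produce cycle lengths, and Section~\ref{sec:find} shows how to find one rerouting. Long rows are treated in Section~\ref{sec:beads}, and large vertices and faces in Section~\ref{sec:large}. We complete the proof of Theorem~\ref{main} in Section~\ref{sec:ladder}, and prove Theorem~\ref{example} in Section~\ref{sec:example}.

\section{Switches and necklaces}\label{sec:switch}

Until the end of Section~\ref{sec:ladder} the integer $k$ is fixed, and the constants in $O(\cdot)$ depend on $k$ only. Let $G$ be a $3$-connected graph drawn in the sphere. We call $G$ {\em good} if it has cycles of $k$ consecutive even lengths and, in case it has a triangle, also cycles of $k$ consecutive lengths. Let $M\ge3$ be the maximum of the degrees and the face lengths of $G$. Let $\lambda$ be the least positive integer with $2^\lambda>\lambda M^3+1$, and put $N:=2\lambda k$. Thus $N=O(\log M)$.

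The subpath of a path $R$ with ends $u,v$ is denoted by $uRv$. If $H$ is a subgraph, then an {\em $H$-path} is a path that has two distinct ends in $H$, and has no other vertex and no edge in $H$.

Let $R$ be a path or a cycle. A {\em switch on $R$} is a $2$-connected subgraph $S$ with at most $M^3$ edges such that $S\cap R$ is a path with distinct ends $u,v$, and $S$ contains $u$--$v$ paths of lengths
$$p,\qquad p+a,\qquad p+b,\qquad p+a+b-2$$
for some integers $p,a,b$. The four paths need not be distinct. We call $u,v$ the {\em terminals} of $S$. Subject to the bound on the number of edges, the following are switches.
\begin{itemize}
\item[(S1)] The union of a subpath $R'$ of $R$, an $R$-path $Q$ with the same ends, and an edge joining an internal vertex of $R'$ to an internal vertex of $Q$.
\item[(S2)] A cycle of length four that meets $R$ in one edge and its ends.
\end{itemize}
In (S1), if the edge divides $R'$ into paths of lengths $\alpha,\beta$ and $Q$ into corresponding paths of lengths $\alpha',\beta'$, take $p=\alpha+\beta$, $a=\alpha'+1-\alpha$ and $b=\beta'+1-\beta$. In (S2) take $p=1$ and $a=b=2$. A {\em necklace of order $t$} is the union of a cycle and $t$ vertex-disjoint switches on it.

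\begin{lemma}\label{sum}
Let $R$ be a path or a cycle with $N$ disjoint switches on it. Then by rerouting $R$ inside the switches we can obtain $k+1$ lengths that form an arithmetic progression with difference two.
\end{lemma}

\begin{proof}
Divide the switches into $k$ groups of size $2\lambda$. It suffices to route each group in two ways whose total lengths differ by two. Fix a group, and let $p_i,a_i,b_i$ be the parameters of its $i$th switch. Then $|a_i|,|b_i|\le M^3$.

The subset sums of $\lambda$ integers of absolute value at most $M^3$ take at most $\lambda M^3+1$ values, and so they are not all distinct. Let $I$ be a maximal set of indices such that $(a_i:i\in I)$ has distinct subset sums. Among the remaining indices let $J$ be a maximal set such that $(b_i:i\in J)$ has distinct subset sums. Since $|I|,|J|<\lambda$, there is an index $j\notin I\cup J$. By maximality there are $\varepsilon_i\in\{-1,0,1\}$ with
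$$a_j=\sum_{i\in I}\varepsilon_ia_i\qquad\hbox{and}\qquad b_j=\sum_{i\in J}\varepsilon_ib_i.$$
Start with the paths of lengths $p_i$. To {\em change} switch $i$ is to use length $p_i+a_i$ if $i\in I$, length $p_i+b_i$ if $i\in J$, and length $p_j+a_j+b_j-2$ if $i=j$. In the first routing change the switches with $\varepsilon_i=1$. In the second change switch $j$ and the switches with $\varepsilon_i=-1$. The first is longer than the second by exactly two.
\end{proof}

The next two lemmas control parity.

\begin{lemma}\label{odd}
Let $H$ be a necklace of order at least $(s+2)(N+1)$, and let $Z$ be an odd cycle with at most $s$ vertices in $H$. Then $G$ has cycles of $k$ consecutive even lengths. If $Z$ is a triangle, then $G$ has cycles of $k$ consecutive lengths.
\end{lemma}

\begin{proof}
It suffices to find a $Z$-path with $N$ disjoint switches on it, all disjoint from $Z$. We can then apply Lemma~\ref{sum} and close the resulting paths along either arc of $Z$. The lengths of the two arcs have different parity, and they differ by one if $Z$ is a triangle.

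Let $C$ be the cycle of the necklace, and let $H'$ consist of $C$ and the switches disjoint from $Z$. There are at least $(s+2)N+2$ such switches. If $Z$ has two or more vertices on $C$, then they divide $C$ into at most $s$ paths, and one of these is as desired.

Otherwise there are two disjoint paths from $Z$ to $H'$, each meeting $Z$ and $H'$ only in its ends. If $Z$ meets $H'$, then we take the common vertex to be one of these paths. Let $u,v$ be their ends in $H'$. If $u,v$ belong to the same switch, link them to its terminals by two disjoint paths within the switch, and follow the rest of $C$. If not, then one of the two ways around the necklace from $u$ to $v$ passes through $N$ switches that contain neither of them. In both cases we obtain the required $Z$-path.
\end{proof}

In particular, if $G$ has a necklace of order $5(N+1)$ and cycles of $k$ consecutive even lengths, then $G$ is good.

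\begin{lemma}\label{spokes}
Let $x\in V(G)$, and let $R$ be a path with $5N+7$ disjoint switches on it, all contained in $G\backslash x$. Suppose that strictly between every two consecutive switches $R$ has a neighbor of $x$. Then $G$ is good.
\end{lemma}

\begin{proof}
Choose such neighbors $y_1,y_2,y_3$ following the first, the $(N+1)$st and the $(5N+6)$th switch, respectively. By Lemma~\ref{sum}, for $i=1,2$ the path $y_iRy_{i+1}$ can be rerouted to have lengths $l_i,l_i+2,\ldots,l_i+2k$ for some $l_i$. One of $l_1$, $l_2$ and $l_1+l_2$ is even, and by adding $x$ we get cycles of $k$ consecutive even lengths. Moreover, $x$ and $y_1Ry_3$ give a necklace of order $5(N+1)$.
\end{proof}

Let $R$ be a path in $G\backslash x$. An {\em $x$-flap} of $R$ is an edge $uv\notin E(R)$ with both ends on $R$ such that every internal vertex of $uRv$ is adjacent to $x$. Flaps are {\em disjoint} if the corresponding paths $uRv$ are.

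\begin{lemma}\label{flaps}
Let $R$ be a path in $G\backslash x$. If $2k+1$ consecutive vertices of $R$ are adjacent to $x$, or if $R$ has $6k^2$ disjoint $x$-flaps, then $G$ is good.
\end{lemma}

\begin{proof}
We find cycles of $2k$ consecutive lengths. In the first case there are cycles of lengths $3,4,\ldots,2k+2$. So we may assume that every flap skips between $1$ and $2k$ vertices. Then $2k+1$ of the flaps skip the same number $d$ of vertices. Go from $x$ to any vertex skipped by the first of these flaps, follow $R$ to a fixed vertex skipped by the last one, and return to $x$. On the way we may use any of the other $2k-1$ flaps as shortcuts. This gives $2kd$ consecutive lengths.
\end{proof}

\section{Finding a switch}\label{sec:find}

We use the following standard properties of $3$-connected planar graphs. Every face $f$ is bounded by a cycle $\partial f$. The boundaries of two faces are disjoint, or meet in one vertex, or meet in one edge and its ends. For a vertex $x$, the union of the boundaries of the faces incident with $x$, with $x$ deleted, is a cycle $\partial x$. When we speak of the intersection of a face with a subgraph, we refer to the boundary of the face. Disks are closed, and a single vertex counts as a path.

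\begin{lemma}\label{star}
Let a cycle $C$ bound a disk $D$, let $R$ be a subpath of $C$, and let $v$ be an internal vertex of $R$ incident with an edge in $D$ that is not in $C$. Suppose that every face in $D$ incident with $v$ meets $R$ in a path. Then the union of the boundaries of those faces includes a switch on $R$ containing $v$.
\end{lemma}

\begin{proof}
Let the faces be $g_1,\ldots,g_r$ in order; then $2\le r\le M$. We have $\partial g_1\cap R=uRv$ and $\partial g_r\cap R=vRu'$, where $u,u'$ lie on opposite sides of $v$, and the other $g_i$ meet $R$ in $v$ only. Thus the subpath of $\partial v$ formed by these faces includes an $R$-path $Q$ from $u$ to $u'$. Let $vw$ be the edge common to $g_1$ and $g_2$. Then $w\notin V(R)$, and so $w$ is an internal vertex of $Q$. Hence $uRu'$, $Q$ and $vw$ form a switch of type (S1) with at most $M^2$ edges.
\end{proof}

In particular, for every face $f$ and every vertex $v$ of $\partial f$, the other faces incident with $v$ give a switch on $\partial f$. It meets $\partial f$ in the two edges at $v$ and their ends.

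An {\em arch} over a path $R$ is a pair $(U,\Delta)$ with the following properties: $U$ is an $R$-path, with ends $b,c$ say; $\Delta$ is a disk bounded by $U\cup bRc$ that meets $R$ only in $bRc$; and $U$ lies in the boundary of a face outside $\Delta$.

\begin{lemma}\label{arch}
Let $(U,\Delta)$ be an arch over $R$, and let $U$ have ends $b,c$. Then either
\begin{itemize}
\item[\rm(i)] $\Delta$ includes a $b$--$c$ path and a switch on it, or
\item[\rm(ii)] some face in $\Delta$ is bounded by a subpath of $bRc$ and one edge not in $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an arch $(U',\Delta')$ over $R$ with $\Delta'\subseteq\Delta$ minimal, and let $f$ be a face outside $\Delta'$ with $U'\subseteq\partial f$. If $U'$ has an internal vertex $v$, then all faces at $v$ other than $f$ lie in $\Delta'$, and they give a switch on $U'$. We extend $U'$ along $R$ to $b$ and $c$, and (i) holds.

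So let $U'$ have just one edge, and let $g$ be the face in $\Delta'$ incident with it. If the rest of $\partial g$ is not a subpath of $R$, then it includes an $R$-path. That path forms an arch whose disk lies in $\Delta'$ and does not contain $g$, contrary to minimality. Thus (ii) holds.
\end{proof}

\begin{lemma}\label{split}
Let a cycle $C$ bound a disk $D$, let $R$ be a subpath of $C$, and let the intersection of some face in $D$ with $R$ have at least two components. Then there is an arch $(U,\Delta)$ over $R$ with $\Delta\subseteq D$. Moreover, every vertex in $\Delta$ belongs to $R$, or to a component of $G\backslash V(C)$ with all its neighbors in $R$.
\end{lemma}

\begin{proof}
Let $g$ be the face. Choose $b,c$ in different components of $\partial g\cap R$ such that no internal vertex of $bRc$ is in $\partial g$. A curve from $b$ to $c$ through $g$, together with $bRc$, bounds a disk $D_0\subseteq D$. The part of $\partial g$ in $D_0$ is an $R$-path, and it forms an arch with disk inside $D_0$. The last assertion holds because the curve meets $G$ only in $b$ and $c$.
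\end{proof}

\section{Strings of beads}\label{sec:beads}

Let $x$ be a vertex. If $Y$ is a face not incident with $x$, then a {\em contact} of $x$ and $Y$ is a vertex of $\partial x\cap\partial Y$. If $Y$ is a vertex other than $x$, then a {\em contact} of $x$ and $Y$ is a vertex of $\partial x\cap\partial Y$ that lies on no face incident with both $x$ and $Y$. In this section we show that $G$ is good if some pair has many contacts. Put
$$l:=4k+6\qquad\hbox{and}\qquad r:=(5N+7)+12k^2+2^{k+5}+1.$$

\begin{lemma}\label{beads}
Let $x$ and $Y$ have at least $2r(l+s)+2$ contacts, and suppose that no face incident with $x$ contains more than $s$ of them. Then $G$ is good.
\end{lemma}

\begin{proof}
Suppose not. If $Y$ is a face, represent it by a point inside it. For every contact $v$ draw a curve from $x$ through a face to $v$, and on through a face to $Y$. These curves can be drawn disjoint except for their ends, and they divide the sphere into cyclically ordered cells. If $Y$ is a vertex, then at most two faces are incident with both $x$ and $Y$, and each of them lies within one cell. So in either case there are $r(l+s)$ consecutive cells containing no such face.

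In the union of these cells the faces at $x$ determine a subpath $P$ of $\partial x$, and similarly we get a subpath $Q$ of $\partial Y$. Both run through the contacts in order, both avoid $x$ and $Y$, and they do not cross. Thus between two consecutive common vertices they either share an edge, or bound a disk within a cell. We call these edges and disks {\em beads}. Every cell has at least one bead. Every edge incident with an internal vertex of $P$ or $Q$ lies in a bead, or joins a vertex of $P$ to $x$, or joins a vertex of $Q$ to the vertex $Y$.

A bead is {\em plain} if it is an edge, or if it is a single face that meets each of $P,Q$ in a path of length at least two. In the latter case, since $G$ has minimum degree at least three, $Y$ is a vertex, and the internal vertices of those two paths are adjacent to $x$ and $Y$, respectively.

\medskip
\noindent(1) {\sl A bead that is not plain includes an $x$-flap of $P$, or a $Y$-flap of $Q$ (where $Y$ is a vertex), or a path between its two ends together with a switch on that path.}
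\medskip

Let the bead $D$ have ends $b,c$ and sides $P'=bPc$ and $Q'=bQc$. If $D$ is a single face, then one side is an edge, and that edge is a flap. If a face in $D$ meets one of the sides in two or more components, apply Lemmas~\ref{split} and~\ref{arch}. Outcome (i) gives a switch, and outcome (ii) gives a flap by the minimum degree of $G$. So we may assume that neither case occurs. If an internal vertex of a side is incident with an edge inside $D$, then Lemma~\ref{star} gives a switch. Otherwise, by $3$-connectivity, only the edge $bc$ is drawn inside $D$. But then the face bounded by $bc$ and $Q'$ meets $P'$ in two components, a contradiction. This proves (1).

\medskip
A subpath of $P$ containing $s+1$ contacts does not lie on one face at $x$, and hence it has an internal vertex adjacent to $x$. We can therefore choose $r$ disjoint {\em strings}, each consisting of $l$ consecutive beads, such that $P$ has a neighbor of $x$ strictly between every two consecutive strings. By Lemma~\ref{spokes}, applied to $P$ rerouted through the relevant beads, fewer than $5N+7$ strings have a bead with the last outcome of (1). By Lemma~\ref{flaps} fewer than $12k^2$ strings have a bead with a flap. Thus more than $2^{k+5}$ strings consist of plain beads only. Call these strings plain.

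If $Y$ is a face, then a plain string is a path whose internal vertices are all adjacent to $x$, contrary to Lemma~\ref{flaps}. So $Y$ is a vertex, and we denote it by $y$.

\medskip
\noindent(2) {\sl For every plain string and every $j\in\{4,5,\ldots,k+4\}$ there is an $x$--$y$ path of length $j$ or $j+1$ with interior in the string.}
\medskip

Assume first that one of the first $3k+4$ beads is a face. Let $c_0$ be its last vertex, and let $c_1,c_2,\ldots$ follow $c_0$ on $P$. Through this bead $c_0$ is joined to each of $x,y$ by a path of length two. The vertex $c_{j-3}$ is adjacent to $x$ or $y$, or else it is an end of a later bead that is a face. In the latter case it has a neighbor in that bead that is adjacent to $y$ and is not on $P$. So we can extend $c_0Pc_{j-3}$ forward by one or two edges to one of $x,y$, and backward by two edges to the other, as required.

Now assume that the first $3k+4$ beads form a path $c_0c_1\ldots c_{3k+4}$. Label each internal vertex by one of its neighbors in $\{x,y\}$. By Lemma~\ref{flaps} there is $i$ with $1\le i\le2k$ such that $c_i$ and $c_{i+1}$ have different labels. The label of $c_{i+j-1}$ differs from that of $c_{i+1}$ or from that of $c_i$, and this gives a path of length $j$ or $j+1$. This proves (2).

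\medskip
Two plain strings realize the same subset of $\{1,\ldots,k+5\}$ as lengths of $x$--$y$ paths. For $5\le j\le k+4$ this subset contains $j$, or both $j-1$ and $j+1$, by (2). Thus $G$ has a cycle of length $2j$ for each of these $k$ values of $j$.

Since $G$ is not good, it has a triangle $T$. Take three plain strings disjoint from $T$, let $H_i$ be the union of the $x$--$y$ paths with non-empty interior in the $i$th of them, and let $H:=H_1\cup H_2\cup H_3$. There are two disjoint paths from $T$ to $H$ that meet $T$ and $H$ only in their ends. We choose them so that each vertex of $T\cap H$ (necessarily $x$ or $y$) is one of them. We may assume that they end in $H_1\cup H_2$. This graph is $2$-connected, and so the paths extend within it to disjoint paths ending in $x$ and $y$. Using $T$ we get $x$--$y$ paths of two consecutive lengths $L,L+1$, each internally disjoint from $H_3$. By (2), $G$ has a cycle of length $L+j+1$ for all $j\in\{4,\ldots,k+4\}$. Hence $G$ is good, a contradiction.
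\end{proof}

\begin{corollary}\label{few}
There is an integer $m=O(\log^2M)$ such that if $G$ is not good, then every pair has fewer than $m$ contacts.
\end{corollary}

\begin{proof}
Two faces share at most two vertices. So by Lemma~\ref{beads} a vertex and a face have fewer than $m_1:=2r(l+2)+2$ contacts. Now let $x,y$ be vertices. If a face $g$ at $x$ contains contacts of $x$ and $y$, then $g$ is not incident with $y$, and those vertices are contacts of $y$ and $g$. Thus Lemma~\ref{beads} applies with $s=m_1$, and $m:=2r(l+m_1)+2$ is as desired.
\end{proof}

\section{Large vertices and large faces}\label{sec:large}

Throughout this section we assume that $G$ is not good, and $m$ is as in Corollary~\ref{few}. Let $X$ be a vertex or a face. The faces and edges drawn inside the disk bounded by $\partial X$ that does not contain $X$ will be called {\em outer}. For $v\in V(\partial X)$ let $W(v)$ be the set of vertices of the outer faces incident with $v$.

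\begin{lemma}\label{disjoint}
Every set $A\subseteq V(\partial X)$ has a subset $A'$ of size at least $|A|/(7(m+5)^2)$ such that the sets $W(v)$ for $v\in A'$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $q:=m+5$. We first show that every vertex $z$ belongs to at most $q$ of the sets $W(v)$. Let $z\in W(v)$ and $v\ne z$. Suppose that $X$ is a face. If $z\notin V(\partial X)$, then $v$ is a contact of $z$ and $X$, and otherwise $v$ is a neighbor of $z$ on $\partial X$. Suppose that $X$ is a vertex. Then $v$ is a contact of $X$ and $z$, or $v$ lies on one of the at most two faces incident with both. In the latter case $v$ and $z$ also share an outer face, and so they are consecutive on that common face. This leaves at most four choices for $v$, and the claim follows.

Consequently $A$ has a subset $A_1$ of size $t\ge|A|/q$ such that no two of its vertices share an outer face. Join each $v\in A_1$ to each $z\in W(v)-\{v\}$ by a curve through an outer face at $v$. We obtain a planar bipartite graph in which the vertices outside $A_1$ have degree at most $q$. Let us count the pairs in $A_1$ with a common neighbor. Common neighbors of degree two account for at most $3t$ pairs, by planarity. Suppose that $t'$ vertices outside $A_1$ have degree at least three, and that they are incident with $e$ edges. Then $3t'\le e\le2(t+t')$, and so $e\le6t$. These vertices account for at most $3t(q-1)$ pairs. There are thus at most $3qt$ pairs in all. By Tur\'an's theorem $A_1$ has a subset of size at least $t/(6q+1)$ including none of them.
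\end{proof}

\begin{lemma}\label{vertex}
Every vertex of $G$ has degree $O(\log^6M)$.
\end{lemma}

\begin{proof}
Let $x$ have degree $d$, and let $t:=5N+7+6k^2$. We may assume that $d\ge3t$. Choose disjoint subpaths $R_1,\ldots,R_t$ of $\partial x$, each containing at least $d/t-2$ neighbors of $x$, with a neighbor of $x$ strictly between every two consecutive ones.

Suppose that every $R_i$ is met by some outer face in two or more components. Lemma~\ref{split} gives an arch over each $R_i$, and the disks of these arches have no vertex in common. Apply Lemma~\ref{arch} to each of them. Outcome (ii) gives an $x$-flap, because a vertex of $\partial x$ incident with no outer edge is adjacent to $x$. Thus we get $5N+7$ switches or $6k^2$ flaps, contrary to Lemma~\ref{spokes} or Lemma~\ref{flaps}.

Hence for some $R=R_i$ every outer face that meets $R$ meets it in a path. By Lemma~\ref{flaps}, among any $2k+1$ consecutive vertices of $R$ one is incident with an outer edge. So there is a set $A$ of internal vertices of $R$, each incident with an outer edge, such that $R$ has a neighbor of $x$ strictly between every two of them, and $d/t=O(|A|+1)$. Let $A'$ be as in Lemma~\ref{disjoint}. Lemma~\ref{star} gives disjoint switches on $R$, one containing each vertex of $A'$, and none containing $x$. If we keep every third of them, then there is a neighbor of $x$ strictly between every two that remain. Thus $|A'|<3(5N+7)$ by Lemma~\ref{spokes}, and so $d=O(tm^2N)=O(\log^6M)$.
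\end{proof}

For faces the main issue is parity, as is illustrated by the prism over a long odd cycle.

\begin{lemma}\label{face}
Every face of $G$ has length $O(\log^5M)$.
\end{lemma}

\begin{proof}
Let $f$ be a face, and apply Lemma~\ref{disjoint} with $X=f$ and $A=V(\partial f)$. It suffices to show that $|A'|<30(k+2)N$, so suppose otherwise. Each set $W(v)$ for $v\in A'$ includes the vertex-set of a switch on $\partial f$, and so $G$ has a necklace of order $|A'|\ge5(N+1)$. Since $G$ is not good, it does not have cycles of $k$ consecutive even lengths.

By Lemma~\ref{sum}, $G$ is not bipartite. The number of faces of odd length is even, and hence there is such a face $g\ne f$. Since $\partial g$ has at most two vertices on $\partial f$, Lemma~\ref{odd} implies that $g$ misses fewer than $4(N+1)$ of the sets $W(v)$ with $v\in A'$. If there were another odd face $g'\ne f$, then three of these disjoint connected sets would meet all of $f,g,g'$. By adding a vertex in each of the three faces we would get a planar graph with a $K_{3,3}$ minor. So all faces other than $f,g$ have even length.

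Let $v_1,\ldots,v_t$ be those $v\in A'$ for which $W(v)$ meets $\partial g$ but does not meet $\partial f\cap\partial g$, listed in their order on $\partial f$. Then $t\ge20(k+2)N$. For each $i$ choose an outer face $h_i$ at $v_i$ and a vertex $w_i$ of $\partial h_i\cap\partial g$. Draw a curve from a fixed point of $f$ to $v_i$, through $h_i$ to $w_i$, and on to a fixed point of $g$. These curves can be drawn disjoint except for their ends, and they divide the sphere into $t$ cells. We may assume that $\partial f\cap\partial g$, if not empty, lies in the cell between the last curve and the first.

For $1\le i<t$ let $H_i$ be the subgraph drawn in the closed cell between the $i$th and $(i+1)$st curves, and let $H$ be the union of the $H_i$. Every cycle of $H$ bounds a disk containing neither $f$ nor $g$, and so $H$ is bipartite. The graph $H_i$ includes disjoint paths $P_i\subseteq\partial f$ from $v_i$ to $v_{i+1}$ and $Q_i\subseteq\partial g$ from $w_i$ to $w_{i+1}$.

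\medskip
\noindent(1) {\sl Either $H_i$ consists of $P_i$, $Q_i$ and edges joining them, or $H_i$ includes disjoint paths from $v_i$ to $v_{i+1}$ and from $w_i$ to $w_{i+1}$, and a switch on one of them that is disjoint from the other.}
\medskip

Choose disjoint paths $P,Q$ in $H_i$ with these ends so that the region between them is minimal. Every edge inside that region joins $P$ to $Q$. Indeed, a component of $G\backslash V(P\cup Q)$ in the region would have at least three neighbors, and so two on the same path. Such a component, or a chord of one of the paths, would allow us to shrink the region. If $P=P_i$ and $Q=Q_i$, then the first outcome holds.

By symmetry we may assume that $P\ne P_i$. Then $P_i$ includes a $P$-path. It lies in $\partial f$, and so it forms an arch over $P$ whose disk is disjoint from $Q$. By Lemma~\ref{arch} we may assume that some face in this disk is bounded by an edge $uu'$ and the path $uPu'=ux_1\ldots x_du'$. Here $d$ is even and positive. Let $P'$ be obtained from $P$ by using the edge $uu'$ as a shortcut. If $d=2$, then the face gives a switch of type (S2) on $P'$.

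So let $d\ge4$. Each $x_j$ has degree at least three, and hence has a neighbor on $Q$. Let $z_1$ be the last neighbor of $x_1$ on $Q$, let $z_2$ be any neighbor of $x_2$ on $Q$, and let $z_3$ be the first neighbor of $x_3$ on $Q$. By planarity they occur on $Q$ in this order, and they are distinct because $H$ is bipartite. The paths $z_1Qz_3$ and $z_1x_1x_2x_3z_3$, together with the edge $x_2z_2$, form a switch of type (S1) on $Q$ disjoint from $P'$. It has at most $M^2$ edges, since it lies in the boundaries of the faces at $x_2$. This proves (1).

\medskip
Suppose that $k+2$ consecutive graphs $H_i$ satisfy the first outcome of (1). Their union consists of two paths and non-crossing edges between them, and every internal vertex of either path is incident with such an edge. Since there is no triangle, every two consecutive such edges bound a face of length four. We obtain cycles of lengths $4,6,\ldots,2k+2$, a contradiction.

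Thus we can select $2N$ pairwise non-consecutive indices in $\{3,\ldots,t-3\}$ that satisfy the second outcome. Concatenate the paths given by (1) for these indices with the paths $P_i,Q_i$ for the others. Join the two resulting paths in $H_1$ by a part of $\partial h_1$, and in $H_{t-1}$ by a part of $\partial h_t$. This gives a necklace of order $2N$ in the bipartite graph $H$. By Lemma~\ref{sum} there are cycles of $k$ consecutive even lengths, a contradiction.
\end{proof}

\section{A long ladder}\label{sec:ladder}

It remains to treat graphs in which all degrees and face lengths are bounded.

\begin{lemma}\label{ladder}
If two vertices of $G$ are at distance at least $4M^2(M+2)(N+1)$, then $G$ is good.
\end{lemma}

\begin{proof}
Join the two vertices by internally disjoint paths $P_1,P_2,P_3$, and let $D$ be the disk bounded by $P_1\cup P_2$ that does not include $P_3$. Choose the paths with $D$ minimal. As in the proof of Lemma~\ref{face}, every edge inside $D$ joins an internal vertex of $P_1$ to an internal vertex of $P_2$. Let these edges be $e_1,\ldots,e_t$, in order. They divide $D$ into $t+1$ faces, each of length at most $M$, and so $t\ge3M(M+2)(N+1)$.

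Since all degrees are at most $M$, the edges $e_i$ and $e_j$ have no common end when $j\ge i+M$. Thus $e_i,e_{i+M},e_{i+2M}$ and the subpaths of $P_1$ and $P_2$ between them form a switch of type (S1) on the cycle $P_1\cup P_3$, with at most $2M^2$ edges. Taking $i=1,3M+1,6M+1,\ldots$ gives a necklace of order $(M+2)(N+1)\ge5(N+1)$. If $G$ is bipartite, apply Lemma~\ref{sum}. Otherwise apply Lemma~\ref{odd} to the boundary of an odd face, with $s=M$. In both cases $G$ has cycles of $k$ consecutive even lengths, and hence is good.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
Let $G$ be a $3$-connected planar graph that is not good. By Lemmas~\ref{vertex} and~\ref{face} we have $M=O(\log^6M)$, and so $M$ and $N$ are bounded by functions of $k$. By Lemma~\ref{ladder} the diameter of $G$ is bounded by a function of $k$ as well. Since $G$ has maximum degree at most $M$, the same holds for its number of vertices.\qed

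\section{A non-planar example}\label{sec:example}

The idea of avoiding a cycle length by a periodic arrangement of binary trees of different depths is due to Narins, Pokrovskiy and Szab\'o~\cite{NPS}.

\medskip
\noindent{\bf Proof of Theorem~\ref{example}.}
Let $D_a$ be obtained from two copies of the complete binary tree of depth $a$ by identifying corresponding leaves. Call the two roots {\em poles}, and the identified leaves {\em middle} vertices. By induction on $a$, every path between the poles has length $2a$. A path from a pole to a middle vertex has length $1$ or $3$ in $D_1$. In $D_5$, which has $94$ vertices, it has length between $5$ and $93$.

A {\em period} consists of $21$ copies of $D_1$, one copy of $D_5$, and $21$ more copies of $D_1$, glued pole to pole in this order. Glue any number $t\ge2$ of periods into a ring $H$, and let $s$ be a pole shared by two periods. Let $G$ be obtained from $H$ by adding a vertex $x$ adjacent to $s$ and to all middle vertices. Then $G$ has a triangle and a cycle of length $94t$.

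The graph $H$ is $2$-connected. Deleting its middle vertices leaves a forest. Every vertex of this forest has degree at least three in $H$, and the two neighbors of a middle vertex lie in different trees. Thus every subtree of the forest has at least three neighbors in $H$. Consequently, when two vertices are deleted from $H$, every component contains a middle vertex. It follows that $G$ is $3$-connected.

Deleting the edge $xs$ makes $G$ bipartite. So every odd cycle consists of two edges at $x$ and a path in $H$ from $s$ to a middle vertex. Such a path runs around the ring in one direction through complete copies of $D_1$ and $D_5$, with total length $p$ say, and then ends inside the next copy. If that copy is $D_5$, then $p\equiv42\pmod{94}$, and the length of the path is between $p+5$ and $p+93$. If it is $D_1$, then $p\not\equiv42,44\pmod{94}$, and the length is $p+1$ or $p+3$. In neither case is the length $45$ modulo $94$. Hence $G$ has no cycle of length $47$ modulo $94$.\qed

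\end{document}
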